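\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\K{\mathcal K}
\def\p{\partial}
\def\q{\mathfrak q}
\def\R{\mathbb R}
\def\La{\Lambda}
\def\one{\mathbf 1}
\def\rk{\operatorname{rk}}
\def\lmax{\lambda_{\max}}
\def\eps{\varepsilon}

\begin{document}

\title[Extremal $2$-complexes with a large Betti number]{Extremal 2-complexes for the signless Laplacian spectral radius with a large second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the pure $2$-complexes on $n$ vertices with second Betti number $t$ whose signless Laplacian spectral radius is largest.
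She, Fan and Song determined them for large $n$ and $t=o(n^{1/4})$.
We prove that, for every $n$ and every possible $t$, each such complex is shifted and contains a full cone.
Their classification therefore holds for all $n\ge t+3$.
We then describe the extremal complexes for all $t\le\eps n^3$, where $\eps>0$ is a constant.
With two explicit exceptions, each is a union of full cones and one partial cone, whose base is one of at most five explicit graphs.
The base changes from a quasi-star to a near-clique at density $0.6002\ldots$.
The main tools are a rearrangement inequality that controls the rank of the boundary map, and an upper bound for a walk generating function in terms of an explicit sum over triangles.
\end{abstract}

\maketitle

\section{Introduction}

Among connected graphs with given order and first Betti number, those with the largest signless Laplacian eigenvalue are threshold graphs \cite{TFZ}.
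In particular, they have a dominating vertex.
This fact underlies the known exact results on the problem, such as those of Chang and Tam \cite{CT} and of Wang, Ge, Gong and Yuan \cite{WGGY}.
We prove its two-dimensional analogue and use it to identify extremal complexes.

Let $\K(n,2,t)$ be the set of pure $2$-complexes on $[n]$ with $\beta_2=t$, where homology has real coefficients.
It is nonempty exactly when $0\le t\le\binom{n-1}3$.
Let $\q_1(K)$ be the largest eigenvalue of the signless up Laplacian on the edges of $K$.
A member of $\K(n,2,t)$ is \emph{extremal} if it maximizes $\q_1$.
We identify a pure complex with its set of triangles and write $\La_s$ for the set of all triangles meeting $[s]$.
Thus $\La_1$ is the full cone with apex $1$.

Fan, She and Zhang \cite{FSZ} showed that the full cone is the only extremal complex for $t=0$.
She, Fan and Song \cite[Theorem 1.1 and Corollary 1.3]{SFS} treated $1\le t=o(n^{1/4})$ for large $n$.
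They proved that the extremal complexes are the complexes $\La_1\cup M$ in which $M$ consists of $t$ triangles avoiding the apex, any two sharing an edge.
They also pointed out that the obstacle to a wider range is to prove that a full cone is present.
Subsequent papers study $\q_1$ and its higher analogues under other restrictions, on wheels \cite{ZF}, on link homology \cite{FZ} and for flag complexes \cite{XF}.

Our first result removes this obstacle entirely.
A family of triangles is \emph{shifted} if it is closed under replacing a vertex of a triangle by a smaller vertex outside that triangle.

\begin{theorem}\label{thm:cone}
Let $n\ge3$ and $0\le t\le\binom{n-1}3$.
After relabelling its vertices, every extremal complex in $\K(n,2,t)$ is shifted and contains $\La_1$.
\end{theorem}

\begin{corollary}\label{cor:small}
Let $t\ge1$ and $n\ge t+3$.
Up to isomorphism, the extremal complexes in $\K(n,2,t)$ are exactly the complexes $\La_1\cup M$, where $M$ consists of $t$ triangles avoiding $1$, any two of which share an edge.
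\end{corollary}

For larger $t$ new complexes appear.
Define $s\ge1$, $m$ and $\rho$ by
\begin{equation}\label{eq:sm}
\binom{n-1}2+t=|\La_s|+m,\qquad m=\rho\binom{n-s-1}2,\qquad 0\le\rho<1.
\end{equation}
For a graph $G$ on $\{s+2,\dots,n\}$, let $\La_s(G)$ be the union of $\La_s$ and the cone over $G$ with apex $s+1$.
We need the following graphs with $m$ edges.
\begin{itemize}
\item The quasi-star $S_m$ and the quasi-complete graph $C_m$ of \cite{AK} consist of the first $m$ pairs in lexicographic and colexicographic order, respectively.
\item If $m=\binom k2+j$ with $0\le j<k$, then $P_m$ consists of the clique on the first $k$ vertices and the lexicographically first $j$ other pairs.
\item If deleting the dominating vertices of an initial segment from $S_m$ leaves $K_{1,3}$ and possibly isolated vertices, then $S_m^\triangle$ is obtained by replacing this $K_{1,3}$ by $K_3\cup K_1$.
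\item If $C_m$ is a clique with the edges of a $K_{1,3}$ removed, together with isolated vertices, then $C_m^\triangle$ is obtained by removing a triangle instead.
\end{itemize}
There are also two exceptional families.
Let $E_4$ consist of the four triangles in $\{s+1,\dots,s+4\}$.
Let $E_{n-s}$ consist of $E_4$ and all triangles $\{s+1,s+2,x\}$ with $x>s+2$.
Finally, let $z$ be the positive root of $z^4+2z=1$, and put $\rho_*=4z^2/(1+z^2)^2=0.6002\ldots$.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $\eps>0$ such that the following statements hold, up to isomorphism, whenever $1\le t\le\eps n^3$.
\begin{enumerate}
\item If $m=n-s$, then $\La_s\cup E_{n-s}$ is the only extremal complex.
\item If $m\ne n-s$ and $\rho\le\rho_*-\eta$, then the extremal complexes are exactly $\La_s(S_m)$, $\La_s(S_m^\triangle)$ when it is defined, and $\La_s\cup E_4$ when $m=4$.
\item If $\rho\ge\rho_*+\eta$, then every extremal complex is $\La_s(G)$ for some $G\in\{C_m,C_m^\triangle,P_m\}$.
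\item If $m\notin\{4,n-s\}$, then every extremal complex is $\La_s(G)$ for some $G\in\{S_m,S_m^\triangle,C_m,C_m^\triangle,P_m\}$.
\end{enumerate}
\end{theorem}

This covers a positive proportion of the possible values of $t$.
For fixed $t$ the maximum is $2n-3+(9+o(1))t/n^3$ by \cite[Corollary 1.2]{SFS}.
The constant is different for superlinear $t$.
Put
\[
\omega(\rho)=\max\left\{\frac{1+3\sqrt{1-\rho}}{(1+\sqrt{1-\rho})^3},\ \frac1{(2-\sqrt\rho)^2}\right\}.
\]
Both expressions increase strictly on $[0,1]$, and $\omega(0)=1/2$.

\begin{corollary}\label{cor:asym}
If $t/n\to\infty$ and $2t/n^2\to\rho\in[0,1)$, then every extremal $K\in\K(n,2,t)$ satisfies
\[
\q_1(K)=2n-3+\left(\frac{36\,\omega(\rho)}{1-\rho\,\omega(\rho)}+o(1)\right)\frac t{n^3}.
\]
\end{corollary}

\begin{rmk}
For connected graphs, the exchange of $K_{1,3}$ with $K_3\cup K_1$ and a candidate similar to $P_m$ occur in \cite{WGGY}.
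Our problem is also a spectral relative of the Kleitman--West problem, which asks for the largest number of pairs of triangles sharing an edge; see \cite{AC,AK,DGS,Zeng}.
\end{rmk}

Combinatorial shifting does not prove Theorem \ref{thm:cone} directly, because it can increase Betti numbers (see \cite{MH}).
In Section \ref{sec:cone} we rearrange the Perron vector instead, in an order given by a maximum spanning tree, and bound the rank of each of its level sets.
Section \ref{sec:schur} extends the Schur complement of \cite{SFS} to $\La_s$ and reduces the choice of the remaining triangles to maximizing an explicit sum of weights.
Section \ref{sec:ideals} solves that problem.
Section \ref{sec:more} shows that an extremal complex contains $\La_s$ and completes the proofs.

\section{Preliminaries}

\subsection{Families of triangles}
We write $xy$ and $xyz$ for edges and triangles.
For a family $K$ of triangles on $[n]$, let $d_K(e)$ be the number of its members containing the edge $e$.
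Let $\rk K$ be the dimension of the span of their oriented boundaries.
Then $\beta_2(K)=|K|-\rk K$ and $\rk K\le\binom{n-1}2$.
Equality means that the boundaries span the cycle space of the complete graph, and we then say that $K$ has \emph{full rank}.
Every family containing a full cone has full rank.

\subsection{The signless Laplacian}
For a function $\phi$ on $\binom{[n]}2$, put $\phi(\p F)=\sum_{e\subset F}\phi(e)$.
The signless Laplacian $Q_K$ is the symmetric matrix with
\[
\langle Q_K\phi,\phi\rangle=\sum_{F\in K}\phi(\p F)^2.
\]
Note that $Q_K\one=3d_K$.
We have $\q_1(K)=\lmax(Q_K)=3+\lmax(A_K)$, where $A_K$ is the adjacency matrix of the subgraph of the Johnson graph $J(n,3)$ induced by $K$.
In particular $\q_1(\La_1)=2n-3$.
The two largest eigenvalues of $J(n,3)$ are $3n-9$ and $2n-9$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gap}
\lmax(A_K)\le2n-9+n|K|\Big/\binom n3.
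\end{equation}

\begin{lemma}\label{lem:basic}
If $K$ has full rank, then $Q_K$ is irreducible.
An extremal complex in $\K(n,2,t)$ has full rank and maximizes $\q_1$ among all families on $[n]$ with $\beta_2\le t$.
\end{lemma}

\begin{proof}
Suppose that $E$ is a nonempty proper set of edges containing all or none of the edges of each $F\in K$.
If $K$ has full rank, then restriction to $E$ maps cycles to cycles.
This fails for a triangle with edges both in and outside $E$, which proves irreducibility.
Any family with $\beta_2\le t$ extends to a family of full rank with $\beta_2=t$.
By the Perron--Frobenius theorem, a proper extension of this kind has larger spectral radius.
\end{proof}

Fix distinct vertices $i,j$.
Let $A$ and $A'$ be their \emph{links}, that is, the graphs $\{xy:ixy\in K\}$ and $\{xy:jxy\in K\}$ on $[n]\setminus\{i,j\}$.
With $\delta_x=\phi(ix)-\phi(jx)$, we have
\begin{multline}\label{eq:diff}
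(Q_K\phi)(ix)-(Q_K\phi)(jx)=\sum_{y:\,xy\in A\cap A'}(\delta_x+\delta_y)\\
+\sum_{y:\,xy\in A\setminus A'}\phi(\p\,ixy)-\sum_{y:\,xy\in A'\setminus A}\phi(\p\,jxy).
\end{multline}
Call a function on edges or triangles \emph{monotone} if it is nonnegative and does not decrease when a vertex is replaced by a smaller one.
If $K$ is shifted, then $Q_K$ preserves monotonicity by \eqref{eq:diff}.
Hence the Perron vector of a shifted family of full rank is monotone.

\section{The full cone for every Betti number}\label{sec:cone}

The \emph{polarization} $P_{ij}$ replaces $\phi(ix)$ and $\phi(jx)$ by their maximum and minimum, respectively, for every $x\notin\{i,j\}$.
It is a weighted form of the Kelmans transformation \cite{Kel}.
The corresponding \emph{shift} $S_{ij}K$ replaces the links $A$ and $A'$ by $A\cup A'$ and $A\cap A'$.

Let $\phi$ assign distinct nonnegative weights to the edges of the complete graph on a set $V\subseteq[n]$ containing $1$.
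We polarize $\phi$ in the order of Kruskal's algorithm.
Initially each vertex is active and forms its own cluster.
While two active vertices remain, take the heaviest edge $ij$ between active vertices, with $i<j$.
Apply $P_{ij}$ to the whole weighting, deactivate $j$, and merge its cluster into that of $i$.
The last active vertex is $1$.
Let $\phi^*$ be the final weighting.
It arises from $\phi$ by a permutation of the edges that depends only on the order of the weights.

\begin{lemma}\label{lem:rearr}
The weighting $\phi^*$ has the following properties.
\begin{enumerate}
\item The edges whose weights are moved to edges at $1$ form a spanning tree.
\item $\sum_F\psi(\phi(\p F))\le\sum_F\psi(\phi^*(\p F))$ for every convex $\psi$, where $F$ ranges over all triangles.
\item For every real $c$,
\[
\rk\{F:\phi(\p F)\ge c\}\le|\{F:1\in F,\ \phi^*(\p F)\ge c\}|.
\]
\end{enumerate}
\end{lemma}

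\begin{proof}
At every stage, the weight between two active vertices is the largest original weight between their clusters.
So the chosen weights come from a spanning tree.
Just after the step $ij$, the chosen weight is the largest one between $j$ and an active vertex.
Later steps keep it on such an edge, so it ends on $1j$.
This proves (1).

A polarization $P_{ij}$ preserves the sum of the weights of $ixy$ and $jxy$ and does not decrease their absolute difference.
It fixes the weights of all other triangles.
This proves (2).

We prove (3) by induction, the case $|V|\le2$ being trivial.
Let $ij$ be the first edge chosen, and put $\alpha=\phi(ij)$ and $V'=V\setminus\{j\}$.
Let $\phi'$ be the restriction of $P_{ij}\phi$ to $V'$, and put $b(x)=(P_{ij}\phi)(jx)$ for $x\in V'$.
Thus $b(x)\le b(i)=\alpha$.
The remaining steps form the procedure for $\phi'$.
Suppose that its $l$-th step chooses the weight $\alpha_l$ and deactivates $j_l$.
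Let $x_l$ and $y_l$ maximize $b$ on the two clusters of $V'$ that it merges, and put $\beta_l=\min\{b(x_l),b(y_l)\}$.
The weight between $j$ and an active vertex is always the maximum of $b$ on the cluster of that vertex.
Hence $\phi^*(jj_l)=\beta_l$, and the triangle $1jj_l$ has final weight $\alpha+\alpha_l+\beta_l$.
Let $(\mathbf e_x)$ be the standard basis of $\R^{V'}$, and put
\[
X=\operatorname{span}\{\mathbf e_{x_l}-\mathbf e_{y_l}:\alpha+\alpha_l+\beta_l\ge c\}.
\]
By induction it suffices to show that
\begin{equation}\label{eq:rank}
\rk\{F:\phi(\p F)\ge c\}\le\rk\{F\subseteq V':\phi'(\p F)\ge c\}+\dim X.
\end{equation}

For distinct $x,y\in V'$, let $\mu(x,y)$ be the least $\alpha_l$ up to and including the step that joins $x$ and $y$.
Then $\mu(x,y)\ge\phi'(xy)$ and $\mu(x,z)\ge\min\{\mu(x,y),\mu(y,z)\}$.
If the $l$-th step changes the maximizer of $b$ on the cluster of $x$, then the old and new maximizers are $x_l$ and $y_l$ in some order, and $\beta_l\ge b(x)$.
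Following the maximizers for $x$ and $y$ until they coincide, we obtain
\begin{equation}\label{eq:inX}
\alpha+\mu(x,y)+\min\{b(x),b(y)\}\ge c\quad\Longrightarrow\quad\mathbf e_x-\mathbf e_y\in X.
\end{equation}

For $x\notin\{i,j\}$, call the lighter of $ix$ and $jx$ \emph{light}; its weight is $b(x)$.
Let $\Theta$ be the linear map on $1$-chains that sends this edge, oriented towards $x$, to $\mathbf e_x-\mathbf e_i$, and sends all other edges to zero.
Let $\Pi$ be the chain map that contracts $j$ to $i$.
The cycles in $\ker\Pi$ are spanned by the boundaries of the triangles $ijx$, and $\Theta$ sends these to the independent vectors $\pm(\mathbf e_x-\mathbf e_i)$.
So $(\Pi,\Theta)$ is injective on cycles.

Suppose that $\phi(\p F)\ge c$.
Then $\Pi\p F$ is zero or the boundary of a triangle of $\phi'$-weight at least $c$.
We check that $\Theta\p F\in X$, which is clear if $F$ has no light edge.
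\begin{itemize}
\item If $F=ijx$, then $\Theta\p F=\pm(\mathbf e_x-\mathbf e_i)$ and $\phi(\p F)=\alpha+\phi'(ix)+b(x)$.
\item If $F=hxy$ with $h\in\{i,j\}$, $x,y\notin\{i,j\}$ and only $hy$ light, then $\Theta\p F=\pm(\mathbf e_y-\mathbf e_i)$ and
$\phi(\p F)=\phi'(ix)+\phi'(xy)+b(y)\le\alpha+\mu(i,y)+b(y)$.
\item If both $hx$ and $hy$ are light, then $\Theta\p F=\pm(\mathbf e_x-\mathbf e_y)$ and
$\phi(\p F)=b(x)+b(y)+\phi'(xy)$.
\end{itemize}
Since $\alpha$ is the largest weight, \eqref{eq:inX} applies in each case.
This proves \eqref{eq:rank}.
\end{proof}

The pairing of $\alpha_l$ with $\beta_l$ in this proof is the elder rule familiar from persistent homology.

\begin{lemma}\label{lem:nested}
If $K\in\K(n,2,t)$ is extremal and $\beta_2(S_{ij}K)\le t$, then one of the links $A,A'$ of $i,j$ contains the other.
\end{lemma}

\begin{proof}
For a cycle $\zeta$, consider the vector $(\zeta_{ix}+\zeta_{jx})_{x\ne i,j}$.
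Every vector with sum zero arises in this way.
The boundary of a triangle of $K$ gives zero or $\pm(\mathbf e_x-\mathbf e_y)$ with $xy\in A\cup A'$.
As $K$ has full rank, $A\cup A'$ is connected.

Let $f$ be the Perron vector of $K$, and put $\delta_x=f(ix)-f(jx)$.
Passing from $(K,f)$ to $(S_{ij}K,P_{ij}f)$ does not decrease the joint contribution of $ixy$ and $jxy$ to the quadratic form.
By Lemma \ref{lem:basic}, equality holds for every $xy$, and $P_{ij}f$ is an eigenvector for $S_{ij}K$ with eigenvalue $\q_1(K)$.
Equality gives $\delta_x\delta_y\ge0$ on $A\cap A'$, $\delta_x,\delta_y\ge0$ on $A\setminus A'$, and $\delta_x,\delta_y\le0$ on $A'\setminus A$.

Apply \eqref{eq:diff} to $S_{ij}K$ and $P_{ij}f$.
It shows that if $\delta_x=0$, then $x$ is on no edge of $A\triangle A'$ and $\delta$ vanishes at all neighbors of $x$.
By connectivity, either $A=A'$, or $\delta$ is nowhere zero and has constant sign.
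The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $K$ be extremal, with Perron vector $f>0$ and $\q=\q_1(K)$.
Order the edges so that $f$ is nonincreasing.
Let $\mathcal C$ be the cone of nonnegative weightings that are nonincreasing in this order.
On the interior of $\mathcal C$ the map $\phi\mapsto\phi^*$ is a fixed permutation of coordinates, and we extend it linearly.
Let $\Psi(\phi)$ be the maximum of $\langle Q_{K'}\phi,\phi\rangle$ over all $K'\supseteq\La_1$ with $|K'\setminus\La_1|=t$.
We claim that
\begin{equation}\label{eq:Psi}
\langle Q_K\phi,\phi\rangle\le\Psi(\phi^*)\qquad(\phi\in\mathcal C).
\end{equation}
By continuity we may assume that $\phi$ has distinct values.
Choose $\tau\ge0$ that separates the $t$ largest values of $\phi^*(\p F)^2$, $F\notin\La_1$, from the other such values.
Then
\[
\Psi(\phi^*)=t\tau+\sum_F\bigl(\phi^*(\p F)^2-\tau\bigr)_++\sum_{F\in\La_1}\min\{\phi^*(\p F)^2,\tau\}.
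\]
If $B\subseteq K$ consists of $|K|-t$ triangles with independent boundaries, then
\[
\langle Q_K\phi,\phi\rangle\le t\tau+\sum_F\bigl(\phi(\p F)^2-\tau\bigr)_++\sum_{F\in B}\min\{\phi(\p F)^2,\tau\}.
\]
Compare the middle terms by Lemma \ref{lem:rearr}(2).
The last terms are integrals over $x\in[0,\tau]$ of the numbers of triangles of weight at least $\sqrt x$, and are compared by Lemma \ref{lem:rearr}(3).
This proves \eqref{eq:Psi}.

Taking $\phi=f$, we see that every $K^*$ attaining $\Psi(f^*)$ satisfies $Q_{K^*}f^*=\q f^*$.
There is only one such $K^*$.
Otherwise two of them would differ by the exchange of a single triangle, and they could not both satisfy this equation, since $f^*>0$.
Hence $K^*$ attains $\Psi$ in a neighborhood of $f^*$.

Let $D$ be the symmetric matrix of the form $\langle Q_{K^*}\phi^*,\phi^*\rangle-\langle Q_K\phi,\phi\rangle$.
Then $Df=0$ and $\langle D\one,\one\rangle=9|K^*|-9|K|=0$.
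For $\psi\in\mathcal C$, $x\in\R$ and small $\delta>0$, the weighting $f+\delta(\psi+x\one)$ lies in $\mathcal C$.
So \eqref{eq:Psi} gives $\langle D\psi,\psi\rangle+2x\langle D\one,\psi\rangle\ge0$.
As $x$ is arbitrary and $\mathcal C$ spans the space, $D\one=0$.
Thus the permutation carries $d_K$ to $d_{K^*}$.
By Lemma \ref{lem:rearr}(1), the graph $H=\{e:d_K(e)=n-2\}$ on $[n]$ is connected.

If $ij\in H$, then the boundaries of $ixy$ and $jxy$ agree modulo those of $ijx,ijy\in K$.
So $S_{ij}$ preserves the rank of $K$.
By Lemma \ref{lem:nested}, the links of $i$ and $j$ are nested, and hence so are their closed neighborhoods in $H$.
The closed neighborhood of a vertex of maximum degree in $H$ therefore contains those of all its neighbors, and equals $[n]$.
This vertex is the apex of a full cone in $K$.

Now every $S_{ij}K$ contains a full cone, so any two vertices have nested links by Lemma \ref{lem:nested}.
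Label the vertices in nonincreasing order of the number of triangles containing them.
Then $K$ is shifted and contains $\La_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Let $1\le t\le n-3$.
Among the complexes $\La_1\cup M$ with $t$ added triangles, $\q_1$ is largest exactly when any two triangles of $M$ share an edge.
This is shown for every $n$ in \cite[Lemmas 5.1 and 5.2, and the proof of Theorem 1.1]{SFS}.
Now apply Theorem \ref{thm:cone}.
\end{proof}

\section{Comparison over a union of full cones}\label{sec:schur}

From now on we work along sequences with $n\to\infty$, and pass to subsequences when convenient.
In this section $1\le s=o(n)$, $N=n-s$ and $L=N-3$.
We consider families $M$ of at most $\binom{N-1}2$ triangles on $R=[n]\setminus[s]$.
By \eqref{eq:gap}, $\lmax(A_M)\le2L$.
For $\nu>2L$ we may therefore define
\[
\Gamma(M)=\one^{\mathsf T}(\nu I-A_M)^{-1}\one,
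\]
the coronal \cite{MM} of $A_M$.
We call $M$ \emph{intersecting} if no two of its members are disjoint.

\begin{lemma}\label{lem:schur}
Let $\lambda>\q_1(\La_s)$ and $\lambda=(2+o(1))n$.
There are $\theta>0$ and $\nu>2L$, independent of $M$, such that $\nu=(2+o(1))L$ and the following hold.
If $\q_1(\La_s\cup M)\ge\lambda$, then $\theta\Gamma(M)\ge1$.
If $M$ is intersecting, then $\q_1(\La_s\cup M)-\lambda$ and $\theta\Gamma(M)-1$ have the same sign.
\end{lemma}

\begin{proof}
Consider the block of $(\lambda I-Q_{\La_s})^{-1}$ indexed by the edges in $R$.
By symmetry it has positive entries $\alpha,\beta,\gamma$ for equal, adjacent and disjoint edges.
Put $D=\lambda-s$.
A function on these edges with sum zero at every vertex is an eigenvector of $Q_{\La_s}$ with eigenvalue $s$.
Hence $\alpha-2\beta+\gamma=1/D$.

Next let $\sum_{x\in R}\xi_x=0$.
Put $\phi(xy)=a(\xi_x+\xi_y)$ and $\phi(ix)=b\xi_x$ for $x,y\in R$ and $i\le s$, and let $\phi$ vanish on edges in $[s]$.
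Then $Q_{\La_s}$ acts on $(a,b)$ by $\left(\begin{smallmatrix}s&s\\N-2&N+2s-4\end{smallmatrix}\right)$.
With $D'=\lambda-N-2s+4$, this gives $1/D+(N-2)(\beta-\gamma)=D'/(DD'-s(N-2))$.
So
\[
0<\beta-\gamma=\frac s{D(DD'-s(N-2))}=O(s/n^3).
\]

Let $B$ be the edge--triangle incidence matrix of $M$, and put $T=B^{\mathsf T}(\lambda I-Q_{\La_s})^{-1}B$.
Since $Q_{\La_s\cup M}=Q_{\La_s}+BB^{\mathsf T}$, the numbers $\q_1(\La_s\cup M)-\lambda$ and $\lmax(T)-1$ have the same sign.
The entry of $T$ for two triangles with $k$ common vertices is $\tau_k$, where
\[
\tau_3=3\alpha+6\beta,\quad\tau_2=\alpha+6\beta+2\gamma,\quad\tau_1=4\beta+5\gamma,\quad\tau_0=9\gamma<\tau_1.
\]
Replacing $\tau_0$ by $\tau_1$ gives a matrix $T'\ge T$ entrywise, and $T'=T$ if $M$ is intersecting.
We have $I-T'=(\tau_2-\tau_1)(\nu I-A_M-\theta\one\one^{\mathsf T})$, where $\tau_2-\tau_1=1/D+4(\beta-\gamma)$ and
\[
\theta=\frac{\tau_1}{\tau_2-\tau_1},\qquad
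\nu=\frac{D-3-8D(\beta-\gamma)}{1+4D(\beta-\gamma)}=\lambda-s-3-O(s/n).
\]
As $\lambda>2n-3$, we get $\nu-2L\ge s-O(s/n)>0$.
So $\nu I-A_M$ is positive definite, and $\lmax(T')-1$ has the sign of $\theta\Gamma(M)-1$.
\end{proof}

Relabel $R$ as $[N]$, and encode a triangle $x_1<x_2<x_3$ by the \emph{cell} $(a,b,c)=(x_1-1,x_2-2,x_3-3)$.
Shifted families become the order ideals of $\{0\le a\le b\le c\le L\}$ under the coordinatewise order.
An ideal is \emph{flat} if $a=0$ in all its cells.
Flat ideals are cones over shifted graphs, and we use the same symbol for the graph and the ideal.
Each of $E_4$ and $E_{n-s}=E_{L+3}$ is a flat ideal together with the cell $(1,1,1)$.
All these ideals are intersecting.
Define
\[
p(x)=\frac1{(\nu+1-x)(\nu+2-x)},\qquad W(M)=\sum_{(a,b,c)\in M}p(a+b)\,p(c-1).
\]
The summand is the \emph{weight} of the cell.
The flat case of the next lemma is a coronal form of the scalar identity for threshold graphs in \cite[Section 2.1]{WGGY}.

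\begin{lemma}\label{lem:linear}
Let $\nu>2L$ and $\nu\ge7$.
Every ideal $M$ with at most $\binom{L+2}2$ cells satisfies
\[
\frac1{\nu+3+2\Gamma(M)}\ge\frac1{\nu+3}-2(\nu+2)W(M).
\]
Equality holds if $M$ is flat, or is $E_4$ or $E_{L+3}$.
\end{lemma}

\begin{proof}
Let $F=x_1x_2x_3$ be a maximal element of $M$, with cell $(a,b,c)=(a_1,a_2,a_3)$.
The sets $V_j=\{w\notin F:w<x_j\}$ are nested, and $|V_j|=a_j$.
Put $d=a+b+c$, $\kappa=\sum_{j<k}a_j(a_k-1)$ and
\[
P(X)=X^2-(d-1)X+\kappa=(X-a-b)(X-c+1)+a(b-1).
\]
Let $y^+=(\nu I-A_M)^{-1}\one$ and $y^-=(\nu I-A_{M-F})^{-1}\one$, both extended by zero.
Let $y$ be either one, and write $y_e=\sum_{G\supset e}y(G)$.
On the support $M'$ of $y$ we have
\begin{equation}\label{eq:y}
(\nu+3)y(G)=1+\sum_{e\subset G}y_e.
\end{equation}
Hence $(y_e)=\frac13((\nu+3)I-Q_{M'})^{-1}Q_{M'}\one$ is monotone, and so is $y$.

Let $\Sigma_i$ be the sum of $y$ over triangles with exactly $i$ vertices outside $F$, and put $u=1+\Sigma_1$.
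Write $y_j(w)=y(F-x_j+w)$ and $y_{jk}(v,w)=y(F-x_j-x_k+v+w)$.
The neighbors of $F$ in $M$ are the triangles $F-x_j+w$ with $w\in V_j$.
Summing their equations gives
\begin{multline*}
\nu\Sigma_1=d(1+y(F))+\sum_j(a_j-1)\sum_{w\in V_j}y_j(w)
+\sum_{j<k}\sum_{w\in V_j}(y_j(w)+y_k(w))\\+2\Sigma_2+{\sum}'y_{jk}(v,w),
\end{multline*}
where $\sum'$ runs over the $\kappa$ choices of $j<k$, $v\in V_j$ and $w\in V_k\setminus\{v\}$.
To see the last two terms, let $F-x_j-x_k+v+w\in M$ with $j<k$ and $v<w$.
Maximality of $F$ gives $v\in V_j$ or $w\in V_k$.
This triangle is counted $|\{v,w\}\cap V_j|+|\{v,w\}\cap V_k|$ times, which is two more than the number of its occurrences in $\sum'$.

Put $\Delta=y_{jk}(v,w)-y_j(v)-y_k(w)+y(F)$ and $E=\sum'\Delta$.
Substituting for $y_{jk}(v,w)$ yields $(\nu-d+1)\Sigma_1=d+(d-\kappa)y(F)+2\Sigma_2+E$.
Equivalently,
\begin{equation}\label{eq:corner}
(\nu-d+3)u+(\kappa-d+2)y(F)=\nu+3+2\sum_Gy(G)-2\Sigma_3+E.
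\end{equation}
Equation \eqref{eq:y} holds for the first three triangles in $\Delta$.
For $F$, its right side exceeds its left side by $u-\nu y(F)$.
In the alternating sum of these four equations only the edges $vw$, $vx_k$, $x_jw$ and $x_jx_k$ remain.
Their triangles inside $F\cup\{v,w\}$ contribute exactly $\Delta$.
Thus
\[
(\nu+2)\Delta+u-\nu y(F)=\sum_{z\notin F\cup\{v,w\}}\bigl(y(zvw)-y(zvx_k)-y(zx_jw)+y(zx_jx_k)\bigr).
\]
By monotonicity each summand is at most $y(zvw)$.
A triangle disjoint from $F$ occurs as $zvw$ at most $18$ times.
So $(\nu+2)E\le18\Sigma_3-\kappa(u-\nu y(F))$.

Put $Z^+=\nu+3+2\Gamma(M)$ and $Z^-=\nu+3+2\Gamma(M-F)$.
For $y=y^+$ we have $u=\nu y(F)$.
For $y=y^-$ we have $y(F)=0$, and we write $u^-$ for $u$.
Since $\nu\ge7$, equation \eqref{eq:corner} gives
\begin{equation}\label{eq:two}
P(\nu+1)y^+(F)\le Z^+,\qquad P(\nu+2)u^-\le(\nu+2)Z^-.
\end{equation}
Pairing $(\nu I-A_M)y^-=\one-u^-\one_F$ with $y^+$ gives $Z^+-Z^-=2y^+(F)u^-$.
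As $a(b-1)\ge0$, we conclude that
\[
\frac1{Z^-}-\frac1{Z^+}\le\frac{2(\nu+2)}{P(\nu+1)P(\nu+2)}\le2(\nu+2)p(a+b)p(c-1).
\]
The inequality follows by induction on $|M|$.

If $M$ is flat, then $a=0$, $\Sigma_3=0$, and all triangles in the sum over $z$ avoid the vertex $1$.
If $M$ is $E_4$ or $E_{L+3}$ and $F$ is the cell $(1,1,1)$, then $\kappa=\Sigma_3=a(b-1)=0$.
In both cases every step is an equality.
\end{proof}

\section{Ideals of maximum weight}\label{sec:ideals}

In this section $L\to\infty$, $\nu>2L$ and $\nu=(2+o(1))L$.
Put $\pi(x)=(2-x)^{-2}$.
Uniformly for $-1\le x\le3L/2$,
\begin{equation}\label{eq:p}
p(x)=(\pi(x/L)+o(1))L^{-2},\qquad p(x+1)-p(x)=(\pi'(x/L)+o(1))L^{-3}.
\end{equation}
The function $p$ is increasing and strictly log-convex.
Hence
\begin{equation}\label{eq:LC}
p(x)p(y)\le p(x')p(y')\quad\text{if }x+y\le x'+y'\text{ and }\max\{x,y\}\le\max\{x',y'\},
\end{equation}
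with equality only if $\{x,y\}=\{x',y'\}$.
We first solve the limiting problem.

\begin{lemma}\label{lem:limit}
Let $D$ be a down-set of area $\rho/2>0$ in $\{0\le x\le y\le1\}$.
Then $8\int_D\pi(x)\pi(y)\le\rho\,\omega(\rho)$.
Up to null sets, equality holds exactly for $\{x\le1-\sqrt{1-\rho}\}$ when $\rho\le\rho_*$, and for $\{y\le\sqrt\rho\}$ when $\rho\ge\rho_*$.
\end{lemma}

\begin{proof}
We may assume that $\rho<1$.
A maximizer $D$ exists by Helly's selection theorem.
Let its boundary leave the diagonal at $(r,r)$.
Then $D=\{x\le r,\ x\le y\le d(x)\}$ for a nonincreasing $d:[0,r]\to[r,1]$.
The integral is strictly convex in $d$, so $d$ is an extreme point among such functions with the same mean.
These functions correspond affinely to probability measures on $[0,r]$ with a given mean, and the extreme measures have at most two atoms.
So the boundary of $D$ is a finite staircase.

Suppose that the staircase has at least two segments.
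Starting from $(r,r)$, either it goes to $(r,r_1)$ and then to $(r_2,r_1)$, with $r_2<r<r_1<1$, or it goes to $(r_1,r)$ and then to $(r_1,r_2)$, with $0<r_1<r<r_2$.
Put $k=1/(2-r_2)$ in the first case and $k=-1/(2-r_2)$ in the second.
Fix $r_2$, and vary $A=|r_1-r_2|$ and $B=|r-r_2|$.
The area is unchanged when $G=AB-B^2/2$ is constant.
Up to an additive constant and a positive factor, the integral equals $kF$, where
\[
F=\psi(A)\psi(B)-\psi(B)^2/2,\qquad\psi(x)=x/(1-kx).
\]
Put $V=1-kB$.
The Lagrange equations $\nabla F=\tau\nabla G$ give $1-kA=V^2$ and $\tau=V^{-5}$, so $A-B=VB$.
The Hessian of $F-\tau G$ is then $\tau kB\left(\begin{smallmatrix}2/V^2&1/V\\1/V&3\end{smallmatrix}\right)$.
Its value on the tangent vector $(V,-1)$ is $3\tau kB$.
So $kF$ has a strict local minimum on the constraint curve, a contradiction.

Thus $D$ is one of the two stated sets.
They give $\rho$ times the two expressions defining $\omega(\rho)$.
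With $\sqrt\rho=2z/(1+z^2)$ and $0<z<1$, the first expression minus the second has the sign of $(1-z)^2(1-2z-z^4)$.
\end{proof}

Consequently, uniformly over flat ideals $M$ with $\rho\binom{L+2}2$ cells,
\begin{equation}\label{eq:flat}
W(M)\le(\omega(\rho)+o(1))\frac{|M|}{4L^4}.
\end{equation}
Indeed, Lemma \ref{lem:limit} applies along any sequence with $\rho$ bounded away from zero.
If $\rho\to0$, then $b=o(L)$ in every cell, and the cells with a given $b$ have average weight at most $(\pi(0)\int_0^1\pi+o(1))L^{-4}$.
When $|M|=m$ and $m/L\to\infty$, one of $S_m$ and $C_m$ attains \eqref{eq:flat}.

\begin{theorem}\label{thm:ideal}
Let $M$ maximize $W$ among the ideals with $m\le\binom{L+2}2$ cells, where $m/\binom{L+2}2\to\rho$.
For large $L$, either $\rho\le\rho_*$ and $M\in\{S_m,S_m^\triangle,E_4,E_{L+3}\}$, or $\rho\ge\rho_*$ and $M\in\{C_m,C_m^\triangle,P_m\}$.
\end{theorem}

\begin{proof}
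A \emph{row} is a nonempty set consisting of all cells of $M$ with given $(a,b)$.
Its \emph{end} is its largest value of $c$.
It is \emph{full} if its end is $L$, and \emph{partial} otherwise.
We abbreviate the cell $(0,b,c)$ to $(b,c)$, and call the row $(0,b)$ row $b$.
\emph{Column} $c$ consists of the cells $(b,c)\in M$.
Its size is $h_c$, and it is full if $h_c=c+1$.
Let columns $0,\dots,r-1$ be the full ones.
Then $r\ge h_r\ge h_{r+1}\ge\cdots$, and exactly $r$ rows have $a=0$.

\begin{fact}\label{fact:flat}
If $\rho>0$, then $M$ is flat.
\end{fact}

\begin{proof}
Every cell has $a=O(L^{2/3})$.
For fixed $a$, the pairs $(b-a,c-a)$ form a flat ideal, and this translation changes weights by a factor $1+o(1)$.
For $a\ge1$ this ideal has at most $m/2$ cells.
Since $\omega(\rho/2)<\omega(\rho)$, the bound \eqref{eq:flat} and optimality show that only $o(L^2)$ cells have $a\ge1$.
Such cells therefore have $b=o(L)$, while $r/L$ is bounded away from zero.

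Suppose that there is a row with $a\ge1$, and delete a maximal one.
Move each of its cells with $c\ge r$ to the top of column $c$, losing at most $o(L^{-4})$ per cell.
The cells with $c<r$ form a proportion of the row bounded away from zero.
Their average weight is at most $(1-\delta)p(0)p(r-1)$ for a constant $\delta>0$.
Reinsert them one at a time as minimal missing cells with $a=0$, each of which has weight at least $p(0)p(r-1)$.
This increases $W$, a contradiction.
\end{proof}

\begin{fact}\label{fact:row}
Let $M$ be flat, let $j$ be its first partial row, and let $k\ge1$.
If row $j+k$ has at least $k$ cells and deleting its last $k$ cells leaves an ideal, then this row has only one cell.
\end{fact}

\begin{proof}
Let $d$ be the end of row $j+k$.
For $0\le i<k$, move $(j+k,d-i)$ to the first free place in row $j+k-1-i$.
The result is an ideal.
The new cells have $c\ge d+1$, so by \eqref{eq:LC} they are strictly heavier if $d>j+k$.
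\end{proof}

By Fact \ref{fact:flat}, Lemma \ref{lem:limit} and Helly's theorem, we may assume that one of the following cases holds.

\medskip\noindent
\emph{Case} 1: \emph{$\rho=0$, or $0<\rho\le\rho_*$ and $M/L$ converges to $\{x\le x_0\}$.}
Here $x_0=1-\sqrt{1-\rho}<0.37$.

Every partial row has $a=o(L)$ and $b=(x_0+o(1))L$.
This is clear if $\rho=0$.
Otherwise, let the partial rows be $j,\dots,j+k$, and suppose that $j/L\to x<x_0$.
The last row has fewer than $k$ cells by Fact \ref{fact:row}, while row $j$ ends at $(1-o(1))L$.
Moving the last cell of the last row to row $j$ increases $W$, since $\pi(x_0)\pi(2x_0-x)<\pi(x)\pi(1)$.
The last inequality follows from $(2-x_0)(2-2x_0)>2$.

List the rows by decreasing end, breaking ties lexicographically, and number them from $0$.
This order extends the coordinatewise order.
The row $(a,b)$ is preceded by its \emph{chain}, which consists of the rows $(0,b')$ with $b'<b$ and $(a',b)$ with $a'<a$.
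Its number is therefore at least $a+b$.

The first partial row can be lengthened up to $L$, and the last row can be shortened.
By optimality and \eqref{eq:p}, the lengths of the partial rows differ by $o(L)$.
So we may assume that either all of them are at least $\delta L$, for a constant $\delta>0$, or all of them are $o(L)$.
In the second case their sum is $o(L)$.
Otherwise, moving $\delta L$ of their cells to the first partial row would increase $W$.
Let the \emph{tail} be empty in the first case, and consist of the partial rows in the second.
The other rows, say $J$ in number, form the \emph{head}.

We construct a flat ideal with $m$ cells.
A cell $(a,b,c)$ in the head row numbered $i$ goes to $(i,c)$ if $c\ge i$, which does not decrease its weight.
If $c<i$, it is set aside.
The tail cells, numbered from $0$ row by row, go to row $J$, the $i$-th going to $(J,J+i)$.
Finally, the cells set aside are reinserted as minimal missing cells with $a=0$.

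Cells are set aside only if $\rho=0$, and then $J=o(L)$.
Each has weight at most $p(J-1)p(J-3)$.
Its new place has $b\ge J$ or $c>2J$, and is strictly heavier by \eqref{eq:LC}.

Let $(a,b,c)$ be the $i$-th tail cell, and let $I$ be the number of its row.
Count each head row as two and each preceding tail row by its length.
The rows $(0,b')$ in the chain have length at least two, so
\begin{equation}\label{eq:tail}
2J+i\ge2b+a+(c-b)=a+b+c.
\end{equation}
Also $J+i\ge I+c-b\ge a+c$.
Hence \eqref{eq:LC} gives $p(a+b)p(c-1)\le p(J)p(J+i-1)$, unless $a+b=J+i$ and $i\ge1$.
In that event $c=b$, only the chain precedes the row, and all preceding tail rows have length one.
As there is such a tail row, $a\ge1$.
Moreover $b=1$, since otherwise the row $(1,1)$ would also precede.
So the head is the row $(0,0)$, the row $(0,1)$ has one cell, and $M=E_{L+3}$.

If $M\ne E_{L+3}$, then no cell loses weight.
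By optimality no cell is set aside, so the head consists of rows $0,\dots,J-1$.
Also $\{a+b,c-1\}=\{J,J+i-1\}$ for every tail cell.
If $a=0$, then the cell lies in row $J$, or it is $(J+1,J+1)$ and $i=2$.
If $a\ge1$, equality in \eqref{eq:tail} forces $(0,b)$ to be a tail row of length one and every preceding row to lie in the chain.
Then the cell is $(1,1,1)$, $J=0$ and $M=E_4$.
Thus a nonempty tail gives $S_m$, $S_m^\triangle$ or $E_4$.
If the tail is empty, then $M$ is flat and has $o(L)$ partial rows, each of length at least $\delta L$.
By Fact \ref{fact:row} there is at most one, so $M=S_m$.

\medskip\noindent
\emph{Case} 2: \emph{$\rho\ge\rho_*$ and $M/L$ converges to $\{y\le y_0\}$.}
Here $r/L\to y_0=\sqrt\rho>0.77$.

Call the cells with $c\ge r$ \emph{extra}, and let $j=o(L^2)$ be their number.
Each has $b=o(L)$ or $c=r+o(L)$.
If $j=0$, then $M=C_m$.

Suppose that $1\le j\le r$, and let row $0$ contain $w$ extra cells.
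First let $j\ge2w-1$, and give $(b,c)$ the value $b+2(c-r)$.
If some extra cell has value at least $x$, then at most $j-x$ extra cells do.
Indeed, if one such cell has $b\ge1$, then the extra cells below it take all smaller values.
Otherwise there are at most $w-x/2\le j-x$ such cells, because $x\le2w-2$.
So the extra cells can be moved to $(0,r),\dots,(j-1,r)$ in such a way that the new row of each cell is at least its value.
For $x\le L-2$ and $0\le y\le L$,
\[
\frac{p(x+1)}{p(x)}=1+\frac2{\nu-x}<1+\frac4\nu<\frac{p(y+2)}{p(y)}.
\]
Hence $p(b)p(c-1)\le p(b+2(c-r))p(r-1)$, strictly if $c>r$.
Optimality gives $M=C_m$.

Next let $j\le2w-2$.
Number the extra cells outside row $0$ from $0$, row by row.
The $i$-th satisfies $(b-1)+(c-r)\le i$.
By \eqref{eq:LC}, moving it to $(1,r+i)$ increases its weight unless $b=1$.
So all extra cells lie in rows $0$ and $1$, and Fact \ref{fact:row} with $k=1$ gives $M=P_m$.

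Now suppose that $j>r$, and let $r+k$ be the last nonempty column, so $k\ge1$.
Assume that $h_r/L\to x<y_0$, and fill column $r$ with cells taken from later columns.
After multiplication by $L^4$, the removed cells have weight at most $\max\{\pi(x)\pi(y_0),1/4\}+o(1)$.
The added cells have average weight $\pi(y_0)/((2-x)(2-y_0))+o(1)$.
This is larger, because $(2-y_0)^3<2$.
Therefore $h_r=r-o(L)$.
The top cell of column $r+k$ must be at least as heavy as $(h_r,r)$.
Hence $k=o(L)$ and $h:=h_{r+k}=r-o(L)$.

Columns $r,\dots,r+k-1$ lack $D\ge k(k+1)/2$ cells in total.
Move the top $l=\min\{D,3k\}$ cells of column $r+k$ to these columns, giving at least one to each and keeping an ideal.
The new cells weigh at least as much as $(h,r),\dots,(h,r+k-1)$ together with $l-k$ copies of $(h,r)$.
By \eqref{eq:p}, the gain is at least
\[
\pi(y_0)\pi'(y_0)L^{-5}\left(\binom{l-k+1}2-o(k^2)\right).
\]
If $l>k$, then $l-k\ge k/2$ and the gain is positive.
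So $D=k=1$ and $h_r=r$.
Moving $(h-1,r+1)$ to $(r,r)$ increases $W$ unless $h=r$.
Thus $M=C_m^\triangle$.
\end{proof}

\section{Further full cones}\label{sec:more}

The preceding two sections apply once an extremal complex is known to contain as many full cones as its size allows.

\begin{theorem}\label{thm:more}
Let $t=o(n^3)$, and let $K\in\K(n,2,t)$ be extremal and labelled as in Theorem \ref{thm:cone}.
Let $s$ be the largest integer with $\La_s\subseteq K$.
Then $|K|<|\La_{s+1}|$ for large $n$.
\end{theorem}

\begin{proof}
Suppose otherwise along a sequence.
\emph{Layer} $i$ consists of the triangles of $K$ with least vertex $i$.
Put $u=s+1$, and let $v$ be the last nonempty layer.
Then $2\le u<v$, and $v=o(n)$ because $K$ is shifted.
Put $U=[n]\setminus[v]$, and call the triangles of $\La_v\setminus K$ \emph{missing}.

Let $f$ be the Perron vector of $K$, which is monotone.
Write $d=d_K$, $\q=\q_1(K)$ and $g(F)=f(\p F)$.
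In this section the weight of $F$ means $g(F)$.
By \eqref{eq:gap}, $2n-3\le\q\le(2+o(1))n$.
Put $\Phi(K',\phi)=\langle(Q_{K'}-\q I)\phi,\phi\rangle$.
By Lemma \ref{lem:basic},
\begin{equation}\label{eq:Phi}
\Phi(K',\phi)\le0\quad\text{whenever }\La_1\subseteq K'\text{ and }|K'|\le|K|.
\end{equation}
In particular,
\begin{equation}\label{eq:thr}
g(F)\le g(F')\quad\text{for }F\notin K\text{ and }F'\in K\setminus\La_1.
\end{equation}

The numbers $H_x=\frac1n\sum_yf(xy)$ are nonincreasing in $x$.
Put $\sigma=\frac1n\sum_{i\le v}H_i$ and $h=H_v$.
The eigenvalue equation gives $(\q-d(xy))f(xy)\le n(H_x+H_y)$.
Since every triangle of $K$ meets $[v]$, it follows that
\begin{equation}\label{eq:rough}
f(e)\le3H_{\min e},\qquad g(F)\le9H_{\min F},\qquad f(yz)=O(\sigma)\quad(y,z\in U).
\end{equation}

\begin{fact}\label{fact:res}
$H_u/\sigma\to\infty$.
\end{fact}

\begin{proof}
Suppose that $H_u=O(\sigma)$.
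By symmetry $H_1=\dots=H_s$, so $\sigma=(1+o(1))sH_1/n$.
Summing $\q f(yz)\ge\sum_{i\le s}(f(iy)+f(iz))$ over $u<y<z$ gives $\sum_{u<y<z}f(yz)\ge(\frac12-o(1))\sigma n^2$.
Let $K^+=K\cup\La_u$, and let $\chi$ be the indicator of the edges $uy$ with $y>u$.
Then $\Phi(K^+,f)\ge0$, $\Phi(K^+,\chi)\ge-o(n^2)$, and
\[
\langle(Q_{K^+}-\q I)f,\chi\rangle\ge(2(n-u-1)-\q)\sum_{y>u}f(uy)+2\sum_{u<y<z}f(yz)\ge(1-o(1))\sigma n^2.
\]
So $\Phi(K^+,f+C\sigma\chi)\ge(2C-o(1))\sigma^2n^2$ for every constant $C>0$.
As $|K|\ge|\La_u|$, we can restore the size $|K|$ by deleting at most $n^2$ triangles from layers after $u$.
By \eqref{eq:rough} this costs $O(\sigma^2n^2)$, independently of $C$.
For large $C$ this contradicts \eqref{eq:Phi}.
\end{proof}

\begin{fact}\label{fact:shape}
We have $\sigma=o(h)$ and $H_u=O(h)$.
There is $n'=(1-o(1))n$ such that no missing triangle lies in $[n']$.
Uniformly for $u\le i\le v$ and $y\in U$,
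\begin{equation}\label{eq:profile}
f(iy)=\left(\frac{d(iy)}{2n-d(iy)}+o(1)\right)H_i.
\end{equation}
\end{fact}

\begin{proof}
Let $u\le i\le v$ and $H_i/\sigma\to\infty$.
By \eqref{eq:rough}, $\sum_{y\in U}f(iy)=(1-o(1))nH_i$, and for $y\in U$,
\begin{equation}\label{eq:layer}
\q f(iy)=\sum_{z\in U:\,iyz\in K}(f(iy)+f(iz))+o(nH_i).
\end{equation}
Summing over $y$ gives $\sum_{y\in U}(n-d(iy))f(iy)=o(n^2H_i)$.
So all but $o(nH_i)$ of $\sum_{y\in U}f(iy)$ comes from vertices with $d(iy)=(1-o(1))n$.
For these vertices \eqref{eq:layer} gives $f(iy)=(1+o(1))H_i$, so there are $(1-o(1))n$ of them.
Hence layer $i$ has $(\frac12-o(1))n^2$ triangles, and \eqref{eq:layer} gives \eqref{eq:profile}.

By Fact \ref{fact:res} this applies to $i=u$.
If $d(\{u,n\})\ge n/3$, then the missing triangle $\{u,n-1,n\}$ has weight at least $H_u/6$.
Otherwise $\{u,\lfloor n/2\rfloor,n\}$ is missing and has weight at least $H_u/6$.
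By \eqref{eq:thr} and \eqref{eq:rough}, $9h\ge H_u/6$.
So the first paragraph applies uniformly to all $i\in[u,v]$.
The existence of $n'$ follows from shiftedness.
\end{proof}

Fix $0<\delta\le1/100$.
An edge $iz$ with $u\le i\le v$ and $z\in U$ is \emph{thin} if $d(iz)\le(1-\delta)n$.

\begin{fact}\label{fact:loose}
Fewer than $9\delta n$ missing triangles contain no thin edge.
\end{fact}

\begin{proof}
Such a triangle has two edges between $[u,v]$ and $U$, so its weight is at least $(2-4\delta-o(1))h$ by \eqref{eq:profile}.
Suppose that we can add $k=\lceil9\delta n\rceil$ of them.
Choose $z\in U\cap[n']$ in none of the added triangles.
Delete $k$ triangles $vyz$ with $y\in U\cap[n']$, each of weight $(2+o(1))h$, and decrease $f(vz)$ by $2kh/\q$.
The resulting value of $\Phi$ is at least $kh^2(-16\delta+4k/\q-o(1))>0$, contrary to \eqref{eq:Phi}.
\end{proof}

We shall need to compare two vertices $z<z'$ of $U$.
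For $w\ne z,z'$, put $\epsilon_w=f(wz)-f(wz')\ge0$.
Let $b_w$ be the sum of $g(wyz)$ over those $y\ne z'$ with $wyz\in K$ and $wyz'\notin K$.
Each term of this sum is $O(h)$.
By \eqref{eq:diff},
\begin{equation}\label{eq:eps}
\q\epsilon_w=\sum_{y\ne z:\,wyz'\in K}(\epsilon_w+\epsilon_y)+b_w.
\end{equation}
Let $E$ and $E'$ be the sums of $\epsilon_w$ over $[v]$ and over $U$, and put $B=\sum_wb_w$.
Summing \eqref{eq:eps} gives $(\q-n-v)E\le vE'+B$ and $(\q-v)E'\le nE+B$.
Therefore
\begin{equation}\label{eq:epssum}
\sum_w\epsilon_w=O(B/n).
\end{equation}

\begin{fact}\label{fact:thin}
No edge $iz$ with $i<v$ is thin.
\end{fact}

\begin{proof}
Otherwise $\{i,n\}$ is thin exactly for $v-j<i\le v$, where $j\ge2$.
By Fact \ref{fact:loose}, at most $(j+1)n$ missing triangles contain $n$.
Let $J=\{v-j+1,\dots,v-1\}$.
Choose distinct $z_i\in U\cap[n']$ for $i\in J$, and put $X=J\cup\{v,n\}\cup\{z_i:i\in J\}$.
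For $w\notin X$, if $\{i,w,n\}\in K$, then $w\le n'$ and so $vwz_i\in K$.
Let
\[
Y_i=\{w\notin X:vwz_i\in K,\ \{i,w,n\}\notin K\}.
\]
By shiftedness $Y_i\subseteq U$ and $|Y_i\cap[n']|\ge(\delta-o(1))n$.

Form $K'$ by replacing $vwz_i$ with $\{i,w,n\}$ for all $i\in J$ and $w\in Y_i$.
Form $f'$ by transferring $\xi_i=(f(vz_i)-f(\{i,n\}))_+$ from $vz_i$ to $\{i,n\}$.
Then $\|f'\|=\|f\|$.
Fix $i$, and define $\epsilon_w$ using $z_i<n$.
Since $f(iw)\ge f(vw)$, the joint contribution of $vwz_i$ and $\{i,w,n\}$ decreases by at most $O(h\epsilon_w)$ for each $w\notin X$.
By \eqref{eq:epssum}, $\sum_w\epsilon_w=O(jh)$.
The choices $w\in X$ involve $O(j^2)$ triangles in all, each of weight $O(h)$.
Hence $\Phi(K',f')\ge-O(j^2h^2)$.

Let $\chi$ be the indicator of the edges $vy$ with $y\in U$.
Then $\Phi(K',\chi)\ge-o(n^2)$.
We compare $\langle(Q_{K'}-\q I)f',\chi\rangle$ with $\langle(Q_K-\q I)f,\chi\rangle=0$.
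For each $i$, the term $-\q\langle f,\chi\rangle$ increases by $\q\xi_i$, and the term of $\{i,v,n\}$ increases by at most $\xi_i$.
There are $(1-o(1))n$ triangles $vwz_i\in K$ with $w\in U\setminus X$.
The term of each decreases by $2\xi_i$, and by at least $2f(vw)$ more if $w\in Y_i$.
No other term increases.
Thus $\langle(Q_{K'}-\q I)f',\chi\rangle\le-\delta(j-1)nh$, and
\[
\Phi\bigl(K',f'-(Cjh/n)\chi\bigr)\ge2C\delta j(j-1)h^2-O(j^2h^2)-o(C^2j^2h^2).
\]
This is positive for a large constant $C$, contrary to \eqref{eq:Phi}.
\end{proof}

Since $\delta$ was arbitrary, $d(iz)=(1-o(1))n$ for $u\le i<v$ and $z\in U$.
The missing triangle $\{u,n-1,n\}$ thus has weight $(2+o(1))H_u$, while all weights in layer $v$ are at most $(2+o(1))h$.
By \eqref{eq:thr} and \eqref{eq:profile}, $H_u=(1+o(1))h$.
Moreover, each $z\in U$ either has $d(vz)=(1-o(1))n$ or lies in no triangle of layer $v$.
Call $z$ \emph{dead} in the second case, and let $a=o(n)$ be the number of dead vertices.

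For $u\le i<i'\le v$, the eigenvalue equation gives $f(ii')\ge(2-o(1))h$.
So every triangle $ii'z$ with $z\in U$ has weight at least $(3-o(1))h$, and belongs to $K$.
Every missing triangle therefore has the form $iyz$ with $y,z\in U$.
Let $Z$ be the set of missing triangles that do not contain both $v$ and a dead vertex.
Then $\{u,n-1,n\}\in Z$, and $k:=|Z|=o(n)$ by Fact \ref{fact:loose}.

Call a vertex of $U$ \emph{generic} if it is not dead and lies in no member of $Z$.
The generic vertices form an initial segment of $U$ of size $(1-o(1))n$, and their permutations are automorphisms of $K$.
Fix two of them, $y_0$ and $z_0$.
Put $g_0=g(vy_0z_0)=(2+o(1))h$ and $\gamma_i=f(iy_0)-f(vy_0)\ge0$.
For $u\le i<v$, equation \eqref{eq:diff} at $y_0$ gives $\q\gamma_i\ge(2-o(1))n\gamma_i+(1-o(1))ah$.
Hence
\begin{equation}\label{eq:gamma}
ah=o(n\gamma_i)\qquad(u\le i<v).
\end{equation}

Let $n_e$ be the number of members of $Z$ containing the edge $e$.
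Put $c_e=1/2$ if $e\subseteq U$, and $c_e=1$ otherwise.
Let $F=iyz\in Z$, and define $\epsilon_w$ using $z_0<z$.
By \eqref{eq:epssum}, $\sum_w\epsilon_w$ is $O(h)$ if $z$ is dead, and $o(h)$ otherwise.
Also $b_i=(2+o(1))hn_{iz}$.
So \eqref{eq:eps} gives the first of the following estimates.
The second follows by subtracting the eigenvalue equations at $y_0z_0$ and $yz$:
\begin{equation}\label{eq:edges}
\begin{aligned}
f(iz_0)-f(iz)&=(2+o(1))n_{iz}h/n+O(h/n),\\
f(y_0z_0)-f(yz)&=(1+o(1))n_{yz}h/n+O(h/n).
\end{aligned}
\end{equation}
Here the terms $O(h/n)$ occur only if $F$ has a dead vertex.
In that case $i<v$, and they are $o(\gamma_i)$ by \eqref{eq:gamma}.
Consequently $g(F)=(2+o(1))h$ and
\begin{equation}\label{eq:gF}
g(F)\ge g_0+\gamma_i-(2+o(1))\frac hn\sum_{e\subset F}c_en_e.
\end{equation}

Let $Z^*$ consist of $k$ triangles $vyz_0$ with $y$ generic, and define $n_e^*$ accordingly.
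No edge lies in members of both $Z$ and $Z^*$.
Put $K'=(K\cup Z)\setminus Z^*$ and $\phi(e)=2c_e(n_e-n_e^*)h/n$.
The numbers $T=\sum c_en_e^2$ and $T^*=\sum c_e(n_e^*)^2$ are $O(k^2)$.
On the support of $\phi$ we have $\q-d_{K'}(e)=(1+o(1))n/c_e$, and $\sum_e|\phi(e)|=O(kh/n)$.
Up to errors $o(k^2h^2/n)$, we therefore have
\begin{gather*}
\Phi(K',f)\ge2g_0\sum_{F\in Z}(g(F)-g_0)\ge h\sum_{F\in Z}\gamma_{\min F}-\frac{8h^2}nT,\\
2\langle(Q_{K'}-\q I)f,\phi\rangle=\frac{8h^2}n(T+T^*),\qquad
\Phi(K',\phi)=-\frac{4h^2}n(T+T^*).
\end{gather*}
Applying \eqref{eq:Phi} to $f+\phi$ gives
\begin{equation}\label{eq:second}
\frac nh\sum_{F\in Z}\gamma_{\min F}+4(T^*-T)\le o(k^2).
\end{equation}
Call two members of $Z$ \emph{separated} if they share no edge meeting $[v]$.
Since $T^*=\frac52k+k(k-1)$, the number of separated pairs is at most $T^*-T$.
So both terms in \eqref{eq:second} are nonnegative and $o(k^2)$.

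If all members of $Z$ contain $u$, then the missing triangle $\{v,n-1,n\}$ is not in $Z$.
Hence $a\ge1$, and by \eqref{eq:gamma},
\begin{equation}\label{eq:biggap}
n\gamma_u/h\to\infty.
\end{equation}
If $k$ is bounded, then no pair is separated.
So all members of $Z$ contain $u$, and \eqref{eq:biggap} contradicts \eqref{eq:second}.

Thus we may assume that $k\to\infty$.
Some $iyz\in Z$ has $n_{iy}+n_{iz}\ge(1-o(1))k$.
At least $(n_{iy}-1)(n_{iz}-2)$ pairs are separated, so we may assume that $n_{iz}=(1-o(1))k$.
Then $\gamma_i=o(kh/n)$ by \eqref{eq:second}.
By \eqref{eq:edges}, the triangle $iy_0z\in K$ has weight at most $g_0-(2-o(1))kh/n$.
A member of $Z$ not containing $iz$ would have $n_e=o(k)$ on all its edges.
By \eqref{eq:gF} its weight would be at least $g_0-o(kh/n)$, contrary to \eqref{eq:thr}.
So every member of $Z$ contains $iz$.
Hence $i=u$, and \eqref{eq:biggap} holds.

Finally, let $f'$ be obtained from $f$ by exchanging the values on $uz$ and $vz_0$.
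With $\epsilon_u=f(uz_0)-f(uz)$, their difference is $\xi=f(vz_0)-f(uz)=\epsilon_u-\gamma_u$, which is positive by \eqref{eq:edges}.
For $F=uyz\in Z$ we have $n_{uy}=n_{yz}=1$, so $g(F)+\xi\ge g_0+\gamma_u-O(h/n)\ge g_0$.
Put $\mu=\q-d(uz)=\q-n+2+k$.
By \eqref{eq:eps} and monotonicity, $\mu\epsilon_u\le k(g_0+2\gamma_u)+O(h)$.
Hence $\mu\xi\le kg_0-(1-o(1))n\gamma_u$.
Since $\q-d(vz_0)=\mu-k+a$, we obtain
\begin{align*}
\Phi(K',f')&\ge kg_0^2-k(g_0-\xi)^2-(2\mu-k+a)\xi^2\\
&=\xi(2kg_0-2\mu\xi-a\xi)\ge\xi\bigl((2-o(1))n\gamma_u-a\xi\bigr).
\end{align*}
This is positive by \eqref{eq:gamma}, because $\xi=O(h)$.
This contradiction to \eqref{eq:Phi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails for some $\eta$, then it fails along a sequence with $1\le t=o(n^3)$ on which $\rho$ converges.
By Theorems \ref{thm:cone} and \ref{thm:more}, every extremal complex is isomorphic to $K=\La_s\cup M$, where $M$ is an ideal with $m$ cells and $s,m$ are given by \eqref{eq:sm}.
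We may assume that $m>0$.
Apply Lemma \ref{lem:schur} with $\lambda=\q_1(K)$, so that $\theta\Gamma(M)\ge1$.

Let $M'$ maximize $W$ among the ideals with $m$ cells.
By Theorem \ref{thm:ideal}, $M'$ is intersecting and gives equality in Lemma \ref{lem:linear}.
Extremality of $K$ gives $\theta\Gamma(M')\le1$.
So $\Gamma(M)\ge\Gamma(M')$, and Lemma \ref{lem:linear} yields $W(M)\ge W(M')$.
Thus $M$ also maximizes $W$.
It follows that $\Gamma(M')=\Gamma(M)=1/\theta$, so $\La_s\cup M'$ is extremal.

The extremal complexes therefore correspond exactly to the maximizers of $W$.
From the definition of the weights,
\[
W(S_m^\triangle)=W(S_m),\qquad W(E_4)=W(S_4),\qquad W(E_{L+3})-W(S_{L+3})=p(2)p(0)-p(1)^2>0.
\]
All four assertions now follow from Theorem \ref{thm:ideal} for large $n$ in the sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
Here $s=1$ and $m=t$.
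Keep the notation of the preceding proof, and put $x=\lambda-(2n-3)=o(n)$.
By \eqref{eq:flat} and its sharpness, $2(\nu+2)(\nu+3)W(M)=(2\omega(\rho)+o(1))t/n^2$.
Equality in Lemma \ref{lem:linear} gives
\[
\Gamma(M)=\left(\frac{2\,\omega(\rho)}{1-\rho\,\omega(\rho)}+o(1)\right)\frac tn.
\]
On functions that are constant on the edges avoiding $1$ and on the edges containing $1$, the matrix $Q_{\La_1}$ acts by $\left(\begin{smallmatrix}1&2\\n-2&2n-4\end{smallmatrix}\right)$.
Computing the row sum of the block in the proof of Lemma \ref{lem:schur}, we get
\[
\frac1{\lambda-1}+2(N-1)(\beta-\gamma)+\binom N2\gamma=\frac1\lambda+\frac1{\lambda x}.
\]
So $\gamma=(1+o(1))/(n^3x)$ and $\theta=(18+o(1))/(n^2x)+O(n^{-2})$.
Since $\theta\Gamma(M)=1$ and $\Gamma(M)=O(n)$, we obtain $x=(18+o(1))\Gamma(M)/n^2$.
\end{proof}

\begin{rmk}
The constant $\eps$ in Theorem \ref{thm:main} comes from a compactness argument and has not been made explicit.
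Parts (3) and (4) leave a comparison of at most five explicit complexes.
For $t>\eps n^3$, Theorem \ref{thm:cone} still applies, but we do not identify the extremal shifted family.
We also do not know whether Theorem \ref{thm:cone} holds in higher dimensions, since the proof of Lemma \ref{lem:rearr}(3) uses that the Perron vector is defined on the edges of a graph.
\end{rmk}

\end{document}
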